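\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\GCex}{\mathsf{GC}^{\mathrm{ex}}_{(g)}}
\newcommand{\Ch}{\mathsf C_g}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
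\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Unstable homology of the Torelli Lie algebra in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dimension of the third cohomology of the relative completion of the genus $g$ mapping class group tends to infinity with $g$, although the third rational cohomology of the mapping class group vanishes for large $g$. Thus Hain's comparison and purity conjectures, which are known to hold weight by weight, fail degree by degree. The classes come from the graph complexes of Felder, Naef and Willwacher. They are detected by secondary weight systems attached to the Lie superalgebras $\mathfrak{psq}(n)$.
\end{abstract}

\maketitle

\section{Introduction}
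Let $\Mod_g$ be the mapping class group of a closed oriented surface of genus $g\geq 6$, and let $\mathcal G_g$ be its completion relative to $\Sp=\Sp(2g)$. We write $\fu_g$ for the graded Lie algebra associated to the prounipotent radical of $\mathcal G_g$, and call its grading the \emph{weight}. By Hain \cite{Hain97},
\[
\fu_g=\mathrm{FreeLie}(V(\lambda_3))/\langle R_{(g)}\rangle ,
\]
with generators in weight $1$ and with $R_{(g)}$ the invariant complement of $V(2\lambda_2)$ in $\wedge^2V(\lambda_3)$. For a representation $M$ of $\Sp$ there is a comparison map
\begin{equation}\label{equ:comparison}
H^k(\mathcal G_g,M)\cong (H^k(\fu_g)\otimes M)^{\Sp}\longrightarrow H^k(\Mod_g,M),
\end{equation}
which is bijective for $k\leq 1$ and injective for $k=2$. Hain conjectured that \eqref{equ:comparison} is stably an isomorphism, and that $H^k(\fu_g)$ is stably pure of weight $k$ \cite[Conjectures 16.1, 16.2]{Hain20}; see also \cite[Questions 9.13, 9.14]{HL}. There are two ways of reading the word ``stably''.
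\begin{itemize}
\item The genus is large compared to the \emph{weight}. In this sense the conjectures are theorems. Felder, Naef and Willwacher \cite{FNW} and Kupers and Randal-Williams \cite{KRW} proved that $\gr^WH^k(\fu_g)=0$ for $W\neq k$ and $g\geq 3W$.
\item The genus is large compared to the \emph{degree} (and to $M$). This is the meaning of the word in Harer's stability theorem. It is what one needs in order to identify a cohomology group of $\mathcal G_g$ with that of $\Mod_g$ for any one value of $g$.
\end{itemize}
In degrees $k\leq 2$ purity holds in the second sense, because $\fu_g$ is quadratic. We show that both conjectures fail in this sense in degree three.

\begin{thm}\label{thm:main}
Let $n$ be a positive integer with $n\equiv 3 \pmod 4$. For all sufficiently large $g$,
\[
\gr^W H_3(\fu_g)^{\Sp}\neq 0\qquad\text{for } W=2(n^2-1)g-6 .
\]
\end{thm}

The first of these weights are $16g-6$, $96g-6$ and $240g-6$. Let $T_g$ be the Torelli group and $\mathfrak t_g$ its Malcev Lie algebra.

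\begin{cor}\label{cor:main} $ $
\begin{enumerate}[(i)]
\item The dimension of $H^3(\mathcal G_g,\Q)$ tends to infinity with $g$, and for large $g$ the map $H^3(\mathcal G_g,\Q)\to H^3(\Mod_g,\Q)$ is zero.
\item The multiplicity of the trivial representation in the kernel of $H^3(\mathfrak t_g)\to H^3(T_g,\Q)$ tends to infinity with $g$.
\end{enumerate}
The same holds for surfaces with one boundary component.
\end{cor}

Hence relative completion destroys Harer stability. Likewise, the third homology of the Torelli Lie algebra is not representation stable, whereas that of the Torelli group is, by a theorem of Gaifullin \cite{Gaifullin}.

The classes are found in the dg Lie algebra $\GC$ of decorated graphs with tadpoles that is associated in \cite{FNW} to a genus $g$ surface with one boundary component. In the dimensions $2m\geq 4$, the Chevalley-Eilenberg cohomology of the analogous dg Lie algebra stabilizes in each degree \cite[section 7]{FNW}. For surfaces it does not.

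\begin{thm}\label{thm:graphs}
For $n$, $g$ and $W$ as in Theorem \ref{thm:main}, we have $\gr^WH_3^{CE}(\GC)^{\Sp}\neq 0$.
\end{thm}

Our cycles are obtained by gluing together the legs of a large trivalent forest. They are closed because they contain a top exterior power of the homology of the surface. We evaluate them in the weight system of $\mathfrak{psq}(n)$. The value is zero, but it vanishes because of odd symmetries, and dividing these out leaves a secondary invariant. Section \ref{sec:criterion} shows that this invariant obstructs exactness. Section \ref{sec:cycles} produces forests on which it is non-zero. Section \ref{sec:lift} transfers the classes to $\fu_g$, by cutting the forests into pieces that lie in the stable range of \cite{FNW}.

We do not obtain an explicit lower bound for $g$, and we do not decide whether $H_3(\fu_g)$ is finite dimensional.

Several ideas are borrowed. Weight systems for odd forms go back to Kontsevich \cite{Kontsevich}, and the odd trace of the queer algebra was used in graph cohomology by Barannikov \cite{Barannikov}. The functional $\omega$ of section \ref{sec:cycles} is one of Sergeev's periplectic invariants \cite{Sergeev}. Lemma \ref{lem:kostant} is a form of the computation of Sam, Snowden and Weyman \cite{SSW}. Formula \eqref{equ:martin} is an algebraic version of Martin's integration formula \cite{Martin}, and Lemma \ref{lem:even} rests on a trace identity of Razmyslov \cite{Razmyslov}.

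\section{Notation and preliminaries}
\subsection{Notation}
It suffices to prove the theorems after extending scalars, so we work over $\C$. Vector spaces are super vector spaces, $\Pi$ is the parity shift, and $\Sym$ and commutators are understood in the graded sense. Differentials are odd. We write $V$ for the first homology of the surface, a purely odd space of dimension $2g$. Throughout, $n\equiv 3\pmod 4$ is fixed, and
\[
j=n^2-1,\qquad \kappa=\tfrac12 j(j+1),\qquad \ell=\kappa-n^2,\qquad N=2g+j+1 .
\]
Then $8\mid j$, $4\mid\kappa$, $\ell\equiv 3\pmod 4$, and $N$ is odd. The symbol $O(1)$ denotes a quantity bounded in terms of $n$ only.

\subsection{Graph complexes -- recollection from \cite{FNW}}
Let $\Ch$ be the Chevalley-Eilenberg chain coalgebra of $\GC$, taken as the direct sum of its weight pieces. It is spanned by graphs, possibly disconnected and possibly with tadpoles, whose vertices carry decorations in $V$. All vertices have valence at least three, decorations included. Edges and decorations are odd and vertices are even. A graph with $v$ vertices, $e$ edges and $D$ decorations has weight $W=2(e-v)+D$ and homological degree $W-e$. The differential is $\delta=\delta_{split}+\delta_{glue}$. Its first term splits a vertex in two, and its second term replaces two decorations $\alpha,\beta$ by an edge, with coefficient $\langle\alpha,\beta\rangle$. The coproduct distributes the connected components. The dg Lie algebra $\GC$ consists of the connected graphs, placed in cohomological degree $1-(W-e)$.

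Let $\GCex$ be the version of $\GC$ for the closed surface. Let $\mathfrak w$ be the graded Lie algebra of the fundamental group of the unit tangent bundle of that surface, and let $\mathfrak n\subset \mathfrak w$ be the part of weight $\geq 2$. We use three results of \cite{FNW}, in which all maps are $\Sp$-equivariant.
\begin{itemize}
\item $H^k(\GC)=0$ for $k<0$ \cite[Theorem 3(i)]{FNW}.
\item There is an exact sequence $0\to\mathfrak n\to H^0(\GC)\to H^0(\GCex)\to 0$ \cite[Theorem 1 and section 4.1]{FNW}.
\item There is a homomorphism $\fu_g\to H^0(\GCex)$ which is bijective in weights $\leq g/3$ \cite[Theorem 5]{FNW}.
\end{itemize}
Pulling back the exact sequence gives an extension
\begin{equation}\label{equ:extension}
0\to\mathfrak n\to\ff_g\to\fu_g\to 0
\end{equation}
and a homomorphism $\ff_g\to H^0(\GC)$ which is bijective in weights $\leq g/3$. The truncation $\tau^{\leq0}\GC\subset\GC$ maps quasi-isomorphically to $H^0(\GC)$. We therefore have an equivariant map
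\begin{equation}\label{equ:f to C}
H_3(\ff_g)\to H_3(H^0(\GC))\cong H_3^{CE}(\tau^{\leq 0}\GC)\to H_3(\Ch).
\end{equation}

\subsection{Gluing legs}\label{sec:gluing}
For a finite dimensional even space $U$ consider the exterior algebra
\[
\cN(U)=\Sym(V\otimes U\oplus\Pi\Sym^2U).
\]
We think of its generators as decorations and edges whose ends are labelled by $U$. It is a cocommutative dg coalgebra. The generators are primitive, and the differential $\delta$ replaces two factors $\alpha\otimes u$, $\beta\otimes u'$ by the edge $\langle\alpha,\beta\rangle uu'$.

Let $\Gamma$ be a trivalent forest whose legs are even and are labelled by $U^*$, and let $\Omega\in\cN(U)$. Define $\Omega*\Gamma\in\Ch$ by summing over all bijections between the ends in $\Omega$ and the legs of $\Gamma$, attaching them, and pairing their labels. This operation is $\GL(U)$-invariant. A trivalent vertex cannot be split, so
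\[
\delta(\Omega*\Gamma)=(\delta\Omega)*\Gamma .
\]
The coproduct of $\Omega*\Gamma$ is $\sum\pm(\Omega'*\Gamma')\otimes(\Omega''*\Gamma'')$, where we take the coproduct of $\Omega$ and distribute the trees of $\Gamma$.

\begin{lemma}\label{lem:kostant}
Suppose that the irreducible representation of $\GL(U)$ with highest weight $\lambda$ occurs in the part of $H(\cN(U))$ with $E$ edges. Then
\[
E=\#\{a\leq b\mid \lambda_a+\lambda_b>2g+a+b\}.
\]
\end{lemma}
\begin{proof}
The exterior algebra $\Sym(V\otimes U)$ is a finite dimensional representation of $\mathfrak{sp}(U\oplus U^*)$. The nilradical $\Sym^2U^*$ of the Siegel parabolic acts by contractions, and $\mathfrak{gl}(U)$ acts by the natural action twisted by $-g\tr$. The complex $\cN(U)$ computes the cohomology of $\Sym^2U^*$ with these coefficients. For the positive roots $\epsilon_a-\epsilon_b$ ($a<b$) and $-\epsilon_a-\epsilon_b$ ($a\leq b$) we have $\rho=(-1,-2,\dots)$. By Kostant's theorem \cite{Kostant}, $E$ is the number of positive roots that pair negatively with $(\lambda_a-g-a)_a$.
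\end{proof}

\subsection{The queer Lie superalgebra}\label{sec:queer}
The Lie superalgebra $\mathfrak q(n)$ consists of an even and an odd copy of $\mathfrak{gl}_n$. Writing $\bar y$ for the elements of the odd copy, its brackets are $[x,\bar y]=\overline{[x,y]}$ and $[\bar y,\bar z]=yz+zy$. Put
\[
\fg=\mathfrak q(n)/\C 1,\qquad L=\mathfrak{psq}(n)=\fsl_n\oplus\overline{\fsl_n}\subset\fg .
\]
The ideal $L=L_0\oplus L_1$ has dimension $j|j$. It carries the odd non-degenerate $\fg$-invariant form $(x,\bar y)=\tr(xy)$. Let $G$ be the supergroup with Lie superalgebra $\fg$ and even part $G_0=\mathrm{PGL}_n$. The formulas
\[
\tau(x)=-x^T,\qquad \tau(\bar y)=\sqrt{-1}\;\overline{y^T}
\]
define an automorphism of $\fg$. The group $G^+$ generated by $G_0$ and $\tau$ multiplies the form by a character $\chi$ of order four, with $\chi(\tau)=-\sqrt{-1}$. Since $n\equiv3\pmod 4$, transposition has determinant $-1$ on $\mathfrak{gl}_n$ and on $\fsl_n$. Hence
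\begin{equation}\label{equ:dets}
\det(\tau|L_1)=-1,\qquad \det(\tau|\fg_1)=\chi(\tau).
\end{equation}

\begin{lemma}\label{lem:queer} $ $
\begin{enumerate}[(i)]
\item $L_1$ generates $L$, and $\ad L_1$ generates $\End(L)$ as an associative algebra.
\item The map $\fg_1\to\mathrm{Hom}(L_1,L_0)$ is injective, and every odd derivation of $L$ comes from $\fg_1$.
\item $G^+$ is the group of all even automorphisms of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\geq3$ the bracket $\Sym^2\fsl_n\to\fsl_n$ of odd elements is non-zero, hence onto. Write $L=\fsl_n\otimes\C^2$. The algebra generated by $\ad L_1$ contains $\ad L_0$, hence $\End(\fsl_n)\otimes1$. It is therefore of the form $\End(\fsl_n)\otimes A$. The two off-diagonal blocks of a general $\ad\bar y$ are non-zero, one symmetric and the other skew. So $A$ contains both off-diagonal matrix units, which gives (i).

The kernel of the map in (ii) is a subrepresentation of $\C\oplus\fsl_n$ containing neither summand. By Whitehead's lemma, an odd derivation vanishes on $L_0$ after subtracting an inner one. It is then an $L_0$-linear map $L_1\to L_0$, so a multiple of $\ad\bar1$.

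After composing with an element of $G^+$, an even automorphism is the identity on $L_0$. It is then $\pm1$ on $L_1$, that is, equal to $1$ or $\tau^2$.
\end{proof}

Divide $\{1,\dots,n\}$ into the \emph{blocks} $\{1,2\},\{3,4\},\dots,\{n-2,n-1\},\{n\}$. Let $K\subset G$ be the block diagonal subgroup, with even part $K_0$. Its Lie superalgebra $\fk$ is the sum of commuting subalgebras $\fk_\beta$, one for each block $\beta$. For a set $J$ of indices write $E_J$ for the corresponding diagonal idempotent matrix.

Consider a $K$-module on which all $E_\beta$ act by zero. For a block $\beta$ of size two put $\partial=\frac12\bar E_\beta$, and $\iota_x=\bar x$ for $x$ in the $\fsl_2$ of this block. These operators satisfy the relations of the Cartan calculus,
\begin{equation}\label{equ:cartan}
\partial^2=0,\qquad[\iota_x,\iota_{x'}]=0,\qquad[\partial,\iota_x]=x .
\end{equation}
Let $x_+,x_-,h$ be the usual basis of $\fsl_2$, abbreviate $\iota_\pm=\iota_{x_\pm}$, and set
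\[
\Xi=\iota_+\iota_-\iota_h,\qquad \nu_\beta=\partial\,\Xi .
\]
On $\fsl_2$-invariant vectors $\partial$ anticommutes with $\Xi$, so $\nu_\beta$ sends them to $\fk_\beta$-invariant vectors. For the last block set $\nu_\beta=\bar E_\beta$. The product $\nu=\prod_\beta\nu_\beta$ then maps $M^{K_0}$ to $M^K$, for every $K$-module $M$.

An \emph{integral} is a linear operator $I\colon M\to M^G$ that is natural in the $G$-module $M$. We use the following facts.
\begin{itemize}
\item Up to a scalar there is exactly one non-zero integral. It is the projection to $M^{G_0}$, followed by an element of $U(\fg)$ which equals the product of a basis of $\fg_1$ modulo products of fewer odd elements. As $G$ has no non-trivial characters, the transpose of an integral is an integral. See Scheunert and Zhang \cite{SZ}.
\item The constants split off the $G$-module $\C[G/K]$. Equivalently, the inclusion $M^G\subset M^K$ has a natural retraction. This is the theorem of Serganova and Sherman \cite[Theorem 1.1(2)]{SS} that $Q(2)^r\times Q(1)$ is a splitting subgroup of $Q(2r+1)$.
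\end{itemize}

\section{Weight systems and a non-vanishing criterion}\label{sec:criterion}
\subsection{The equivariant weight system}
The form identifies $L$ with the linear functions on $\Pi L$, and it extends to an odd Poisson bracket on $\Sym L$. The structure constants of $L$ define an even $G$-invariant element $\Phi\in\Sym^3L$ with $\{\Phi,\Phi\}=0$.

Let $\mathfrak T\subset\Sym^{\geq3}L$ be the subspace annihilated by all $E_\beta$. Consider the polynomial functions of a general element $\phi$ of the superspace $\mathfrak T$, with the Chevalley-Eilenberg differential $d\phi=\frac12\{\phi,\phi\}$. Give the coordinates on $\Sym^kL$ weight $k-2$. We fix a weight $W$ and write $R$ for the functions of that weight. This is a finite dimensional complex of $K$-modules, graded by polynomial degree.

Let $\Gamma\in\Ch$ be a graph of weight $W$. Put $\phi$ at each vertex, contract along the edges using the form, and tensor each remaining factor $L$ with the corresponding decoration. This gives a $K$-invariant element
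\[
w_\Gamma\in R\otimes\Sym(V\otimes L).
\]
The orientation conventions agree, since the form is odd and graded symmetric. Let $\Delta$ be the odd second order operator on $\Sym(V\otimes L)$ given by the product of the forms on $V$ and $L$. Substituting $\{\phi,\phi\}$ at a vertex splits it, and $\Delta$ joins two decorations. So, with the appropriate signs in $d$ and $\Delta$,
\[
w_{\delta\Gamma}=(d+\Delta)w_\Gamma .
\]

The subspace $V\otimes L_0$ is odd, of dimension $2gj$. Let $\int\colon\Sym(V\otimes L)\to\C$ be the map that sets $V\otimes L_1$ to zero and takes the coefficient of the top exterior power. Then $\int\Delta f=0$ for all $f$. For $\bar y\in\fk_1$ let $A_y$ be the derivation of $\Sym(V\otimes L)$ induced by the part $L_1\to L_0$ of $\ad\bar y$. We have $A_y=[\Delta,\mu_y]$, where $\mu_y\in\Sym^2(V\otimes L_0)$ is a constant times the product of the inverse form of $V$ and the quadratic form $\bar z\mapsto\tr(yz^2)$ on $L_1$. Define
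\[
Z_\Gamma(y)=\int e^{\mu_y}w_\Gamma\in R .
\]

The \emph{Cartan complex} of a complex $M$ of $K$-modules consists of the $K_0$-equivariant polynomial maps $\alpha\colon\fk_1\to M$, with differential
\[
(\DD\alpha)(y)=d\alpha(y)+\bar y\cdot\alpha(y).
\]
The same definition applies to any subset of the blocks.

Let $J$ be a block or a single index, and let $L_J\subset L$ be the centralizer of $E_J$. The projection $L\to L_J$ induces an idempotent endomorphism $p_J$ of $R$. Its kernel consists of the functions that vanish on $\mathfrak T\cap\Sym L_J$, and so is a subcomplex. Call a Cartan cochain $\alpha$ \emph{admissible} if, for every block $\{a,b\}$ of size two,
\[
p_a\alpha(y)=p_b\alpha(y)=0\quad\text{whenever this block of $y$ is diagonal and traceless.}
\]
The admissible cochains form a subcomplex.

\begin{lemma}\label{lem:Z}
The cochain $Z_\Gamma$ is admissible, and $Z_{\delta\Gamma}=\DD Z_\Gamma$.
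\end{lemma}
\begin{proof}
From $\int\Delta(e^{\mu_y}f)=0$ we obtain $\int e^{\mu_y}\Delta f=-\int e^{\mu_y}A_yf=-\int e^{\mu_y}\bar y f$. The second equality holds because the other part of $\ad\bar y$ produces a factor in $V\otimes L_1$. As $w_\Gamma$ is invariant, this gives $Z_{\delta\Gamma}=\DD Z_\Gamma$.

For $\phi\in\Sym L_a$ or $\phi\in\Sym L_b$, the element $w_\Gamma(\phi)$ does not involve the matrix coordinate $z_{ab}$ on $L_1$. If the block $\{a,b\}$ of $y$ is diagonal, the only term of $\tr(yz^2)$ that involves it is $(y_{aa}+y_{bb})z_{ab}z_{ba}$. When this term vanishes, the integrand does not involve $V\otimes z_{ab}$, and the integral is zero.
\end{proof}

The rest of this section proves the following criterion.

\begin{prop}\label{prop:criterion}
Let $u\in\Ch$ be a cycle of weight $W$. Suppose that $Z_u$ is the constant cochain $\nu F$, where $F\in R$ is a $K_0$-invariant cocycle, and that all $p_J$ vanish on the $K$-module generated by $F$. If $F(\Phi)\neq0$, then $u$ is not a boundary.
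\end{prop}

Note that $Z_u(\Phi)=(\nu F)(\Phi)=0$, since $\Phi$ is invariant. The number $F(\Phi)$ is the secondary invariant of the introduction.

\subsection{One block}
Let $\mathfrak c$ be the Lie superalgebra spanned by $\fsl_2$, the $\iota_x$ and $\partial$, with the relations \eqref{equ:cartan}. Let $\mathfrak h\subset\mathfrak c$ be spanned by $h,\iota_h,\partial$. Suppose that we are given complexes, bounded below, and chain maps
\[
X\xrightarrow{\ \rho=(\rho',\rho'')\ }Y=Y'\oplus Y''\xrightarrow{\ \varepsilon\ }B
\]
with the following properties.
\begin{itemize}
\item $X$ is a complex of $\mathfrak c$-modules, locally finite over $\fsl_2$ and free over the exterior algebra on the $\iota_x$.
\item $Y'$ and $Y''$ are complexes of $\mathfrak h$-modules, annihilated by $h$ and free over the exterior algebra on $\iota_h$.
\item $\rho$ is $\mathfrak h$-linear, $\varepsilon(\mathfrak hY)=0$, and $\varepsilon\rho(\mathfrak cX)=0$.
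\end{itemize}
Put $D=d+t\partial$. The Cartan complex of $X$ consists of equivariant polynomial maps of $(t,x)\in\C\times\fsl_2$, with differential $\DD=D+\iota_x$. Setting $x=zh$ and applying $\rho$ maps it to the complex $(Y[t,z],D+z\iota_h)$.

\begin{lemma}\label{lem:block}
Suppose that $t$ acts nilpotently on $H(Y''[t,z])$. Let $F\in X$ be an $\fsl_2$-invariant cocycle with $\rho'(\Xi F)=0$. If $\partial\,\Xi F=\DD\alpha$ and $\rho'\alpha$ is divisible by $t$, then $\varepsilon\rho(F)$ is exact in $B$.
\end{lemma}
\begin{proof}
For a free module over an exterior algebra, the Koszul differential has cohomology only in polynomial degree zero, where it is the socle. Hence the inclusions of $(\Xi X^{\fsl_2}[t],D)$ in the Cartan complex of $X$, and of $(\iota_hY[t],D)$ in $Y[t,z]$, are quasi-isomorphisms. The rule $\iota_h\zeta\mapsto\varepsilon(\zeta)$ thus defines a $\C[t]$-linear map
\[
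\lambda\colon H(Y[t,z])\to H(B)[t].
\]
It vanishes on $H(Y''[t,z])$, because its target has no $t$-torsion.

By the first quasi-isomorphism there is $a\in X^{\fsl_2}[t]$ such that $\alpha-\Xi a$ is exact. Put $c=ta-F$. Then $\Xi c$ is a cocycle, cohomologous to $t\alpha-\Xi F$. We claim that
\begin{equation}\label{equ:martin}
\lambda[z\,\rho(\Xi c)]=-t\,[\varepsilon\rho(c)] .
\end{equation}
Indeed $\Xi Dc=0$, so by freeness $Dc=\iota_+c_++\iota_-c_-+\iota_hc_h$ for some elements $c_\pm,c_h\in X[t]$. In particular $\varepsilon\rho(c)$ is a cocycle. Since $c$ is invariant, \eqref{equ:cartan} gives
\[
(D+z\iota_h)(\iota_+\iota_-c)=t\,\iota_hc+\iota_+\iota_-Dc+z\,\Xi c=\iota_h(tc+\iota_+\iota_-c_h)+z\,\Xi c .
\]
As $\varepsilon\rho(\iota_+\iota_-c_h)=0$, this proves \eqref{equ:martin}.

By assumption $\rho'\alpha=t\alpha'$, and $\alpha'$ is a cocycle since $\rho'(\partial\,\Xi F)=0$. So the $Y'$-component of $[\rho(\Xi c)]$ is $t^2[\alpha']$, and the left-hand side of \eqref{equ:martin} is divisible by $t^2$. The coefficient of $t$ on the right-hand side is $[\varepsilon\rho(F)]$, which therefore vanishes.
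\end{proof}

\subsection{Proof of Proposition \ref{prop:criterion}}
We begin with two observations about $R$.

First, a monomial in $\Sym L$ that is annihilated by $E_J$ has either no factors outside $L_J$ or at least two. The span of the latter monomials is a Lie ideal in the $E_J$-invariants. Hence the projection to $\Sym L_J$ preserves the bracket of such invariants, and so $p_\beta$ is a chain map for each block $\beta$. For $\beta=\{a,b\}$ let $N_\beta\subset R$ be the subcomplex of functions that vanish on the part of $\mathfrak T$ annihilated by $E_a$ and $E_b$. For the same reason, $p_a$ and $p_b$ are chain maps on $R/N_\beta$. For the last block put $N_\beta=0$.

Second, a module over an exterior algebra on $\xi_1,\dots,\xi_r$ is free if it admits odd operators $\theta_1,\dots,\theta_r$ with $[\xi_a,\theta_b]=\delta_{ab}$. This is Higman's criterion, since $\ad\xi_1\cdots\ad\xi_r(\theta_1\cdots\theta_r)=\pm1$. In $\End(L)$ we have
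\[
[\ad\bar E_b,\ad E_a\ad\bar E_a]=2\delta_{ab}(\ad E_a)^2,\qquad
[\ad\bar x',\ad E_\beta\ad\bar x]=\tr(xx')(\ad E_\beta)^2 ,
\]
for $x,x'$ in the $\fsl_2$ of the block $\beta$. Let these endomorphisms act on $R$ through the Lie superalgebra $\mathfrak{gl}(L)$. Up to sign, the projector $(\ad E_J)^2$ then counts the tensor factors outside $L_J$, so it acts invertibly on $\ker p_J$. Dividing by it, we obtain
\begin{itemize}
\item operators $\theta_a$ on $\ker p_a$ with $[\bar E_b,\theta_a]=\delta_{ab}$;
\item operators on $\ker p_\beta$ that are dual in the same sense to $\iota_+,\iota_-,\iota_h$.
\end{itemize}
They need not commute with $d$. They do commute with $\fk_{\beta'}$ and with $p_J$, $J\subset\beta'$, for every other block $\beta'$, and they preserve $N_{\beta'}$.

Number the blocks $\beta_1,\dots,\beta_r$, and put
\[
R_i=R\Big/\sum_{l\leq i}(N_{\beta_l}+\fk_{\beta_l}R),\qquad F_i=\nu_{\beta_{i+1}}\cdots\nu_{\beta_r}F .
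\]
Write $\cF_i(-)$ for the complex of admissible Cartan cochains for the blocks $\beta_{i+1},\dots,\beta_r$. Suppose that $u$ is a boundary. We show by induction that $F_i$ is exact in $\cF_i(R_i)$. For $i=0$ this is Lemma \ref{lem:Z}.

Assume that $F_{i-1}=\DD\alpha$ in $\cF_{i-1}(R_{i-1})$, and let $\beta=\beta_i$. After applying $1-p_\beta$, we may regard $\alpha$ as a Cartan cochain for the single block $\beta$, with values in
\[
X=\ker p_\beta\subset\cF_i(R_{i-1}).
\]
The element $F_i$ is a cocycle of $X$, and $\nu_\beta F_i=\DD\alpha$.

Let $\beta=\{a,b\}$. The idempotents $p_a$ and $p_b$ split the complex $\cF_i(R_{i-1}/N_\beta)$ into four summands. Let $Y'$ be the sum of the two on which exactly one of them vanishes, and let $Y''$ be the one on which both vanish. Since $p_ap_b=p_ap_bp_\beta$, the projection maps $X$ to $Y'\oplus Y''$. Let $\varepsilon$ be the further projection to $B=\cF_i(R_i)$. The freeness assumptions of Lemma \ref{lem:block} follow from the second observation. On $Y''[t,z]$, the commutator of the differential with $\theta_a+\theta_b$ is $t+[d,\theta_a+\theta_b]$, where $d$ is the differential of $R$. The second term raises the degree in $R$ and is thus nilpotent. So $t$ acts nilpotently on cohomology. Finally, $\rho'\alpha$ is divisible by $t$ by admissibility, and $\rho'(\Xi F_i)=0$ by the assumption on $F$. Lemma \ref{lem:block} shows that $F_i$ is exact in $B$.

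If $\beta=\{n\}$, then $X$ is free over the exterior algebra on $\nu_\beta$. Its Cartan complex is quasi-isomorphic to $\nu_\beta X\cong X/\nu_\beta X$. So $F_i$ is exact in this quotient, and hence in $\cF_i(R_i)$.

At the end of the induction $F$ is $d$-exact in $R_r$. Evaluation at $\Phi$ is defined on $R_r$, as $\Phi$ is invariant, and it vanishes on exact elements, as $\{\Phi,\Phi\}=0$. Thus $F(\Phi)=0$. \hfill\qed

\section{Construction of cycles, and proof of Theorem \ref{thm:graphs}}\label{sec:cycles}
\subsection{The cycles and their weights}
Take $U=\C^j$ in section \ref{sec:gluing}, so that the legs of a forest have colors $1,\dots,j$. Let $\Omega\in\cN(\C^j)$ be the product of all generators. It is $\Sp$-invariant and has $N$ ends of each color. It is closed, because it already contains every edge. Let $\Gamma$ be a combination of forests with $\kappa+3$ trees and $jN$ legs. Then
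\begin{equation}\label{equ:u}
u=\Omega*\Gamma
\end{equation}
is an invariant cycle in $\Ch$. Its degree is the number of trees minus the number of edges of $\Omega$, which is $3$. Its weight is $jN-2(\kappa+3)=2jg-6$, and we take this as the weight $W$ of section \ref{sec:criterion}.

Let $\cO=\Sym(\C^j\otimes L)$ be the algebra of functions of $j$ general odd elements
\[
X_a=p_a+\eta_a,\qquad a=1,\dots,j .
\]
Here $p_a\in L_1$ has even coordinates and $\eta_a\in L_0$ has odd coordinates. (The idempotents of section \ref{sec:criterion} reappear only at the end of this section, with subscript $J$.) The \emph{order} of a function is its lowest degree in $\eta$. Let $\det$ be the determinant of $(p_1,\dots,p_j)$, and let $\cU=\{\det\neq0\}$ be the variety of bases of $L_1$. The group $\GL_j$ acts by linear substitution of colors. An element of a $\GL_j$-module is \emph{of type $r$} if it transforms like $\det^r$. Let $\Lambda\subset\cO[\det^{-1}]$ be the subalgebra of elements of type $0$. It is an exterior algebra on $j^2$ generators, on which $G$ acts. For $N\geq j^2$, the elements of $\cO$ of type $N$ form the space $\cO_N=\det^N\Lambda$.

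A colored forest has a weight $w_\Gamma\in R\otimes\cO$, defined as before. The function $f_\Gamma=w_\Gamma(\Phi)\in\cO$ is $G$-invariant. Choose dual bases of $L_1$ and $L_0$, and let $\pi$ and $\varsigma$ be the $j\times j$ matrices of derivatives with respect to $p$ and $\eta$. Joining legs of colors $a$ and $b$ corresponds to the entry $\Delta_{ab}$ of the symmetric matrix $\pi\varsigma^T+\varsigma\pi^T$. Decorating the remaining legs and applying $\int$ corresponds to $\det(1_V\otimes\pi)=\det(\pi)^{2g}$. Since $u$ has $2gj$ decorations, only the constant term of $e^{\mu_y}$ contributes to $Z_u$. After rescaling $\Omega$ we therefore have
\begin{equation}\label{equ:Zu}
Z_u=\omega(w_\Gamma),\qquad \omega(f)=\Big(\det(\pi)^{2g}\prod_{a\leq b}\Delta_{ab}\,f\Big)(0).
\end{equation}

\begin{lemma}
The functional $\omega$ is non-zero on $\cO_N$. It depends only on the terms of degree $\kappa$ in $\eta$, and it is invariant under $G$ and $G^+$.
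\end{lemma}
\begin{proof}
Over the field of rational functions of $\pi$, the $\Delta_{ab}$ span the same space as the entries of the symmetric part of $\pi^{-1}\varsigma$. They are thus $\kappa$ independent odd linear forms in $\varsigma$, and their product is non-zero. Under $\GL_j$, the functional $\omega$ transforms dually to $\det^{2g+j+1}$. This gives the first two statements.

The $\Delta_{ab}$ are $G$-invariant. An element of $\fg_1$ sends $\pi$ to $\varsigma A$ with $A$ symmetric. It therefore multiplies $\det(\pi)$ by $\tr(\pi^{-1}\varsigma A)$, which is a combination of the $\Delta_{ab}$ and annihilates their product. Finally $\tau$ multiplies $\omega$ by $\chi(\tau)^\kappa(-1)^{2g}=1$.
\end{proof}

At a basis $p\in\cU$, an element $\xi\in\fg_1$ defines the odd tangent vector $([\xi,p_a])_a\in L_0^{j}$. By Lemma \ref{lem:queer}(ii) this embeds $\fg_1$ in $L_0^j$. Let $\cV$ be the vector bundle on $\cU$ of linear forms in $\eta$ that vanish on $\fg_1$. We regard sections of $\wedge^\ell\cV$ as functions of degree $\ell$ in $\eta$. A function $f$ has \emph{character} $\chi^k$ if $f\circ\gamma=\chi(\gamma)^kf$ for all $\gamma\in G^+$.

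\begin{lemma}\label{lem:sigma}
There are a $K_0$-invariant element $\psi\in\Lambda$ with $\nu\psi=1$, and a section $\sigma$ of $\wedge^\ell\cV$ of type $N$ and character $\chi^3$, with the following property. If $f\in\cO_N$ is $G$-invariant and $f-\sigma$ has order $>\ell$, then $\omega(\psi f)\neq0$.
\end{lemma}
\begin{proof}
The degree one part of $\Lambda$ maps onto $\fk_1^*$. Choose a $K_0$-equivariant splitting, and let $\psi_0$ be the product of a basis of its image. Then $\psi_0$ is $K_0$-invariant, and $\nu\psi_0$ is a $K$-invariant element with non-zero constant term. Put $\psi=\psi_0/\nu\psi_0$.

Compose the projection to $K_0$-invariants, the operator $\nu$, and the retraction of Serganova and Sherman. The result is an integral $I$ with $I(\psi)=1$. Its transpose is a non-zero multiple of $I$, and $\omega$ is invariant. So there is a constant $c\neq 0$ with
\begin{equation}\label{equ:adjoint}
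\omega(\psi\,I(f'))=\pm c\,\omega(f')\qquad\text{for homogeneous } f'\in\cO_N .
\end{equation}
Choose $f'$ of degree $\kappa$ in $\eta$ with $\omega(f')\neq0$. By averaging we may take $f'$ to be $G^+$-invariant. An odd element of $\fg$ lowers the order by at most one. Hence $I(f')$ has order at least $\kappa-n^2=\ell$. Its term $\sigma$ of degree $\ell$ is a multiple of the contraction of $f'$ with a basis of $\fg_1$. Thus $\sigma$ is a section of $\wedge^\ell\cV$, and by \eqref{equ:dets}
\[
\sigma\circ\tau=\det(\tau|\fg_1)^{-1}\sigma=\chi(\tau)^3\sigma .
\]
By \eqref{equ:adjoint} we have $\omega(\psi I(f'))\neq0$.

It remains to see that $\omega(\psi f'')=0$ for invariant $f''$ of order $>\ell$. The construction of $\psi$, applied to $G$ and $I$, gives $\psi'\in\Lambda$ of order $n^2$ with $I(\psi')=1$. Then $f''=I(\psi'f'')$, and $\psi'f''$ has order $>\kappa$. Now apply \eqref{equ:adjoint}.
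\end{proof}

\subsection{Functions defined by trees}
Let $\cA$ be the free associative algebra on $j$ letters. It acts on $\cO\otimes L$, the $a$-th letter acting by $\ad X_a$. A triple $(a,A,b)$, consisting of two colors and a non-empty word, describes a trivalent tree: a path with ends of colors $a$ and $b$, along which there is one leg for each letter. With suitable orientations and normalization of $\Phi$, the function of this tree is
\[
f(a,A,b)=(X_a,AX_b).
\]
We use this notation for all $A\in\cA$. These functions have character $\chi$.

\begin{lemma}\label{lem:even}
Let $\cA_0$ be the algebra of polynomial maps $L_1^j\to\End(L)$ obtained from $\cA$ by setting $\eta=0$. Every $G^+$-equivariant regular map $\cU\to\End(L)$ lies in $\cA_0$ after multiplication by $\det^r$, for all large even $r$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the algebra generated by the ordinary traces of the elements of $\cA_0$. It is graded, stable under $\GL_j$, and finitely generated \cite{Procesi}. Fix $p\in\cU$, use it to identify $\GL_j$ with $\GL(L_1)$, and let $o$ be its image in $\operatorname{Spec}\mathcal B$.

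By Lemma \ref{lem:queer}(i), the representation of $\cA$ at $p$ is irreducible. So $o$ is not the vertex of this cone. If $\gamma\in\GL(L_1)$ fixes $o$, then the irreducible representations $\ad$ and $\ad\circ\gamma$ have the same traces and are conjugate. Hence $\gamma$ extends to an automorphism of $L$. The stabilizer of $o$ is therefore $G^+$.

The subgroup $G_0\subset\SL_j$ acts irreducibly on $L_1$, so it lies in no proper parabolic subgroup. By Kempf's theorem \cite{Kempf}, a point fixed by such a subgroup has a closed orbit. So some homogeneous $\SL_j$-invariant of positive degree does not vanish at $o$. This means that $\det^{r_1}\in\mathcal B$ for some $r_1>0$. The $\GL_j$-orbit of $o$ is then closed and dense in the open set where $\det^{r_1}\neq0$, whence
\[
\mathcal B[{\det}^{-r_1}]=\C[\cU]^{G^+}.
\]
By \eqref{equ:dets} the right-hand side contains $\det^2$. It follows that $\det^r\in\mathcal B$ for all large even $r$.

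Let $m=\dim\End(L)$, and let $\mathcal J\subset\cA_0$ be the ideal spanned by the values of the Capelli polynomial
\[
c(a_1,\dots,a_m)=\sum_{\rho\in S_m}\mathrm{sgn}(\rho)\,b_0a_{\rho(1)}b_1\cdots a_{\rho(m)}b_m .
\]
Since $c$ is alternating in $m$ variables, $\sum_ic(a_1,\dots,ba_i,\dots,a_m)=2j\tr(b)\,c(a_1,\dots,a_m)$. Thus $\mathcal J$ is a $\mathcal B$-module. As $c$ is not an identity of $\End(L)$, the ideal $\mathcal J$ maps onto $\End(L)$ at every point of $\cU$. The group $G^+$ acts freely on $\cU$, so the equivariant maps are the sections of a vector bundle on the affine variety $\cU/G^+$. By Nakayama's lemma, $\mathcal J[\det^{-r_1}]$ contains all of them.
\end{proof}

We record two consequences.
\begin{enumerate}[(a)]
\item For each large even $r$ there is an element $\Theta_r\in\cA$ of type $r$ that acts as $\det^r\cdot\mathrm{id}$ at $\eta=0$. To find it, apply the lemma to the identity and project to type $r$.
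\item Every element of $\C[\cU]^{G^+}$, multiplied by $\det^r$ with $r$ large and even, is a sum of products of $n^2+3$ functions $f(a,A,b)|_{\eta=0}$. Indeed, the functions of character $\chi$ are the sections of a line bundle on $\cU/G^+$, and $A\mapsto(p_1,Ap_1)$ is a surjection of bundles onto it. The $(n^2+3)$-th power of this line bundle is trivial, since $4\mid n^2+3$.
\end{enumerate}

\begin{lemma}\label{lem:odd}
There is a number $c_1$ with the following property. For every product $\Theta$ of elements $\Theta_r$, the terms linear in $\eta$ of the functions $f(a,\Theta A,b)$, with $A$ a word of even length $\leq c_1$, span each fiber of $\cV$.
\end{lemma}
\begin{proof}
These terms lie in $\cV$ by invariance. Using $\GL_j$, it suffices to consider one point $p$. The image of $\cA$ in $\End(L)\otimes\C[\eta]/(\eta)^2$ at $p$ is finite dimensional. It is therefore spanned by the words up to some length $c_1$, and $\Theta$ is invertible in it. Words of odd length give even functions, which have no linear term. So the span in question contains the linear terms of all $f(a,A,b)$. By the Jacobi identity it contains those of all pairings $(Y,Y')$ of Lie words in the $X_a$.

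Suppose that $\dot p\in L_0^j$ is annihilated by this span. For an odd parameter $\epsilon$ write $Y(p+\epsilon\dot p)=Y(p)+\epsilon\dot Y$. Then $(\dot Y,Y'(p))=\pm(Y(p),\dot Y')$ for all homogeneous Lie polynomials $Y,Y'$. The $Y'(p)$ span $L$, so $Y(p)=0$ implies $\dot Y=0$. Hence $Y(p)\mapsto\dot Y$ is a well-defined odd derivation of $L$, and $\dot p\in\fg_1$ by Lemma \ref{lem:queer}(ii).
\end{proof}

Put $q=3(\kappa+3)$.

\begin{prop}\label{prop:forest}
For large $g$ there are even numbers $r_1,\dots,r_q$, each equal to $2g/q+O(1)$, and a combination $\Gamma$ of type $N$ of forests
\begin{equation}\label{equ:forest}
\prod_{i=1}^{\kappa+3}\big(a_i,\ \Theta_{r_{3i-2}}\Theta_{r_{3i-1}}\Theta_{r_{3i}}A_i,\ b_i\big),
\end{equation}
with words $A_i$ of length $O(1)$, such that $f_\Gamma-\sigma$ has order $>\ell$.
\end{prop}
\begin{proof}
Let $P$ be the $\GL_j$-module spanned by the triples $(a,A,b)$ with $A$ of even length $\leq c_1$. The elements of type $1$ in $\C[\cU]^{G^+}\otimes P^{\otimes\ell}$ form a finite dimensional space $\mathcal W$, which does not depend on $g$. Choose an even $r_0$ for which (b) applies to all the functions occurring in $\mathcal W$. This involves only words of bounded length. Since $N$ is odd, we can choose even numbers $r_i=2g/q+O(1)$ with $1+r_0+r_1+\dots+r_q=N$.

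The linear terms of the first $\ell$ trees in \eqref{equ:forest} define a map from $\C[\cU]\otimes P^{\otimes\ell}$ to the sections of $\wedge^\ell\cV$. It is onto by Lemma \ref{lem:odd}. It raises types by $r_1+\dots+r_{3\ell}$, and it multiplies characters by $\chi^\ell=\chi^3$. By complete reducibility, the section
\[
{\det}^{-(r_0+r_{3\ell+1}+\dots+r_q)}\,\sigma
\]
is the image of an element of $\mathcal W$. There remain $\kappa+3-\ell=n^2+3$ trees. By (a) and (b), their values at $\eta=0$ supply the coefficient functions of this element, together with the missing power of $\det$. The first $\ell$ trees define odd functions, so the result agrees with $\sigma$ up to terms of order $>\ell$. Finally, project to type $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graphs}}
Let $\Gamma$ be as in Proposition \ref{prop:forest}, and let $u$ be the cycle \eqref{equ:u}. Consider the $K$-equivariant map
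\[
\Lambda\to R,\qquad x\mapsto\omega(x\,w_\Gamma),
\]
and let $F$ be the image of $\psi$. Then $F$ is $K_0$-invariant, and $\nu F=\omega(w_\Gamma)=Z_u$ by \eqref{equ:Zu}. The functions in the image of this map depend only on the cubic part of $\phi$, so they are cocycles.

For $\phi\in\Sym L_J$, the element $w_\Gamma(\phi)$ lies in $\Sym(\C^j\otimes L_J)$ and is of type $N$. The space $L_J$ has dimension $j'|j'$ with $j'<j$. The Schur functor of the rectangle $(N^j)$ vanishes on such a space, so $w_\Gamma(\phi)=0$. Hence all $p_J$ vanish on the image of our map.

Finally $F(\Phi)=\omega(\psi f_\Gamma)\neq0$ by Lemma \ref{lem:sigma}. By Proposition \ref{prop:criterion}, $u$ is not a boundary. \hfill\qed

\section{Comparing $\GC$ and $\fu_g$, and proof of Theorem \ref{thm:main}}\label{sec:lift}
\subsection{Cutting the forest}
The weight of $u$ is far outside the range in which $\ff_g$ is known to agree with $H(\GC)$. We get around this by using the shape of the forests \eqref{equ:forest}.

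\begin{prop}\label{prop:lift}
For large $g$, the class of $u$ lies in the image of \eqref{equ:f to C}.
\end{prop}
\begin{proof}
Cut each tree in \eqref{equ:forest} at the two edges between consecutive factors $\Theta$. This gives $q$ pieces. Give each of the new legs a new color of its own, and let $U=\C^j\oplus U'$ be the resulting space of colors. Let $\mathbb G\subset\GL(U)$ be the product of $\GL_j$ and the diagonal torus of $\GL(U')$. The possible $i$-th pieces span a $\mathbb G$-module $M_i$. It is the tensor product of the line spanned by $\Theta_{r_i}$ and a module that does not depend on $g$. For $S\subset[q]=\{1,\dots,q\}$ put
\[
\cC_S=\Big(\cN(U)\otimes\bigotimes_{i\in S}M_i\Big)_{\mathbb G},
\]
and place the part with $E$ edges in $\cN(U)$ in homological degree $|S|-E$. The coproduct of $\cN(U)$ and the decompositions of $S$ make $\cC=\bigoplus_S\cC_S$ a cocommutative dg coalgebra. By section \ref{sec:gluing}, gluing is a map of dg coalgebras $\cC\to\Ch$. The product of $\Omega$ with the edges that were cut is closed in $\cN(U)$. So $u$ is the image of a cycle $\tilde u\in\cC_{[q]}$.

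Suppose that the highest weight $\lambda$ of $\GL(U)$ contributes to $\cC_S$. Its degree in the colors of $U'$ is $O(1)$, so the branching rule gives
\[
\lambda_a=2g|S|/q+O(1)\quad(a\leq j),\qquad\lambda_a=O(1)\quad(a>j).
\]
For large $g$, Lemma \ref{lem:kostant} shows that the homology of $\cC_S$ satisfies
\begin{equation}\label{equ:E bounds}
E=0\ \text{ if }|S|<q/2,\qquad E\leq\kappa\ \text{ if }S\neq[q].
\end{equation}

Let $\cL$ be a minimal model of the cobar construction of $\cC$, compatible with the weight and with the multigrading by the pieces. It is a free graded Lie algebra with decomposable differential. Its generators are the reduced homology classes of $\cC$, in cohomological degree $1-|S|+E$. The map $\cC\to\Ch$ gives a morphism $\cL\to\GC$, which induces the given map on $H^{CE}(\cL)\cong H(\cC)$.

Consider a generator with $S\neq[q]$. By \eqref{equ:E bounds} its degree is $1-|S|$ if $|S|<q/2$, and it is at most $1-q/2+\kappa<-2$ otherwise. So all these generators have degree $\leq0$, and those of degree $0$ or $-1$ are the ones with $|S|\leq2$. The generator $x$ corresponding to $\tilde u$ has degree $-2$. Its differential is decomposable of degree $-1$, and therefore involves only generators with $|S|\leq2$. These generators and $x$ thus generate a dg Lie subalgebra $\cL'\subset\cL$, and $[u]$ lies in the image of $H_3^{CE}(\cL')$.

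Since $\cL'$ lives in degrees $\leq0$, it maps to $\tau^{\leq0}\GC$ and from there to $H^0(\GC)$. The Lie algebra $H^0(\cL')$ has generators with $|S|=1$ and relations with $|S|=2$. Their weights are at most $4jg/q+O(1)$. As $j\geq8$ we have $q>12j$, so these weights are at most $g/3$ for large $g$. In this range $\ff_g\to H^0(\GC)$ is bijective. Hence $\cL'\to H^0(\GC)$ factors through $\ff_g$, and the proposition follows.
\end{proof}

\subsection{Passing to the closed surface}
\begin{lemma}\label{lem:closed}
The map $\gr^WH_3(\ff_g)^{\Sp}\to\gr^WH_3(\fu_g)^{\Sp}$ is injective for $W>13$.
\end{lemma}
\begin{proof}
By the Hochschild-Serre spectral sequence of \eqref{equ:extension}, it suffices to show that $H_a(\fu_g,H_{3-a}(\mathfrak n))$ has no invariants of weight $>13$ for $a\leq2$. If $M$ is a non-negatively graded module over a positively graded Lie algebra $\mathfrak a$, then filtering $M$ by weight exhibits $H_a(\mathfrak a,M)$ as a subquotient of $H_a(\mathfrak a)\otimes M$. By Shapiro's lemma $H(\mathfrak n)=H(\mathfrak w,U(\mathfrak w/\mathfrak n))$, and the weight $k$ part of $U(\mathfrak w/\mathfrak n)$ is the symmetric power $V(k\lambda_1)$. Our group is thus a subquotient of
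\[
\bigoplus_k H_a(\fu_g)\otimes H_{3-a}(\mathfrak w)\otimes V(k\lambda_1).
\]
The first factor has weight $a\leq 2$, since $\fu_g$ is quadratic, and it is a subquotient of $V^{\otimes3a}$. The second is a homology group of the unit tangent bundle. It is trivial or isomorphic to $V$, and has weight $\leq4$. Invariants can occur only for $k\leq7$, and so only in weights $\leq13$.
\end{proof}

\subsection{Proofs of the statements of the introduction}
The class of $u$ is invariant, non-zero, and of weight $2(n^2-1)g-6$. The map \eqref{equ:f to C} is equivariant, so by Proposition \ref{prop:lift} this class comes from a non-zero invariant class in $H_3(\ff_g)$. Lemma \ref{lem:closed} now gives Theorem \ref{thm:main}.

Different values of $n$ give different weights, so the dimension of $H^3(\mathcal G_g,\Q)=H^3(\fu_g)^{\Sp}$ tends to infinity. On the other hand $H^3(\Mod_g,\Q)=0$ for large $g$ \cite{MW}. This is Corollary \ref{cor:main}(i).

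The graded Lie algebra of $\mathfrak t_g$ is a central extension of $\fu_g$ by a line in weight $2$. The two Lie algebras for a surface with one boundary component are extensions of those for the closed surface by $\mathfrak w$ \cite{Hain97}. In each case the kernel of the map to $\fu_g$ has homology in weights $\leq6$. The Hochschild-Serre differentials leaving $H_3(\fu_g)$ therefore vanish in weights $>7$. So our classes in $H^3(\mathcal G_g,\Q)$ remain independent after pulling back to any of these Lie algebras. Their images in the cohomology of the corresponding discrete groups factor through $H^3(\Mod_g,\Q)=0$. This completes the proof of Corollary \ref{cor:main}. \hfill\qed

\end{document}
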